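# Time-periodic flows of the damped compressible Euler equations in every dimension: large potentials, unweighted forces and optimal decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct time-periodic solutions of the damped compressible Euler equations on $\mathbb R^d$ for every $d\ge1$. The force is the sum of a static potential force, which need be neither small nor decaying, and a periodic force that is small in an unweighted norm. The solutions are asymptotically stable in $H^s$. Integrable perturbations decay like $t^{-d/4}$, and this rate is attained whenever the perturbation has nonzero mass.

## 1. Introduction

We consider
$$
\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad 
\partial_t(\rho v)+\operatorname{div}(\rho v\otimes v)+\nabla P(\rho)+\rho v=\rho g \tag{1.1}
$$
on $\mathbb R^d$, where $g$ is $T$-periodic in time.

### Previous results

To our knowledge, the best result on this problem is due to Tang and Tsuda [TT]. They assume $d\ge3$ and require smallness of $g$ in $C_tL^1$, of $(1+|x|)^dg$ in $L^\infty$, and of $(1+|x|)^{d-1}g$ in a Sobolev norm. They construct a periodic solution near a constant state. Using Hardy's inequality, they show that small $H^s$ perturbations stay small and tend to zero in $L^\infty$, without a rate.

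For static potential forces, Choi, Tang and Zou [CTZ] prove stability and optimal decay rates, including rates for derivatives. They take $d=3$, isothermal pressure, and a potential in $H^4$ whose gradient is small in $H^3$.

For viscous compressible fluids, small periodic solutions were constructed for $d\ge5$ in [MUY], for $d\ge3$ in [KT, T1], and for $d=2$ under an antisymmetry condition in [T2]. Deguchi [D] obtains decay rates for the three-dimensional Navier–Stokes–Fourier system with small forces in Besov spaces.

### Setting

Let $d\ge1$ and let $s\ge[d/2]+2$ be an integer. Let $P$ be smooth with $P'>0$ on an open interval $I\subset(0,\infty)$. Define $h$ by $h'=P'/\rho$, and put $r=h^{-1}$. We take
$$g=\nabla\Phi(x)+f(t,x).$$
Here $\Phi$ is any smooth function, with bounded derivatives of all orders, whose values lie in a compact subset of $h(I)$. Put
$$\rho_*=r(\Phi),\qquad \sigma_*=r'(\Phi),\qquad \gamma_*=P'(\rho_*)=\rho_*/\sigma_* .$$
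Write $\rho=r(\Phi+a)$ and $\gamma(a)=P'(r(\Phi+a))$. Then (1.1) becomes
$$
a_t+v\cdot\nabla a+\gamma(a)\operatorname{div}v+v\cdot\nabla\Phi=0,\qquad 
v_t+v\cdot\nabla v+\nabla a+v=f. \tag{1.2}
$$

Let $\mathbb T=\mathbb R/T\mathbb Z$. A bar denotes the mean over $\mathbb T$. We write $\|\cdot\|_m$ for the $L^m$ norm and $\|\cdot\|=\|\cdot\|_2$. Fix
$$p=1\ \ (d=1),\qquad p\in[p_0,2)\ \ (d=2),\qquad p=2\ \ (d\ge3),$$
where $p_0\in(1,2)$, given by Lemma 3, depends only on $\sup\rho_*/\inf\rho_*$. For $f\in L^2(\mathbb T;H^s)$ set
$$
[f]_s=\|\bar f\|_p+\inf_{f=f_1+\partial_tf_2}\Big(\|f_1\|_{L^2(\mathbb T;H^s)}+\|f_2\|_{C(\mathbb T;H^{s+1})}\Big).
$$
In particular, $[f]_s\le\|\bar f\|_p+\|f\|_{L^2H^s}$. Since $\bar f\in L^2$, interpolation shows that for $d=2$ every integrability exponent below $2$ is covered.

Let $1/p^*=1/p-1/d$. Let $\mathcal W$ be the space of functions $\ell(x)$ with $\nabla\ell\in L^p\cap L^2$, normalized by $\ell\in L^{p^*}$ if $d\ge2$ and by $\ell(-\infty)=0$ if $d=1$. Thus $\|\ell\|_{p^*}\le C\|\nabla\ell\|_p$. For periodic $U=(A,V)$ with $\bar A\in\mathcal W$, put
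$$
\|U\|_{X^s}=\|\nabla\bar A\|_{L^p\cap H^{s-1}}+\|(A-\bar A,V)\|_{L^\infty H^s}+\|A_t\|_{L^\infty H^{s-1}} .
$$
Unless stated otherwise, constants depend only on $d,s,p,T,P,\Phi$.

### Results

**Theorem 1 (existence).** *There are $\varepsilon_0,\delta_0,C>0$ such that, if $[f]_s\le\varepsilon_0$, then (1.2) has exactly one $T$-periodic solution $U=(A,V)$ with $\|U\|_{X^s}\le\delta_0$. It satisfies $(A-\bar A,V)\in C(\mathbb T;H^s)$ and $\|U\|_{X^s}\le C[f]_s$. If $d=1$, then*
$$A(t,+\infty)-A(t,-\infty)=\int_{\mathbb R}\bar f\,dx+O([f]_s^2). \tag{1.3}$$

Let $R=r(\Phi+A)$ be the corresponding density.

**Theorem 2 (stability and optimal decay).** *There are $\varepsilon_1,C>0$ with the following property. If $[f]_{s+1}+\|u_0\|_{H^s}\le\varepsilon_1$, then (1.2) with data $U(0)+u_0$ has a unique global solution $U+u$ with $u=(\alpha,\eta)\in C([0,\infty);H^s)$. Moreover:*

*(a) $\sup_t\|u(t)\|_{H^s}\le C\|u_0\|_{H^s}$. If $d\ge3$, also $\int_0^\infty(\|\nabla\alpha\|_{H^{s-1}}^2+\|\eta\|_{H^s}^2)\,dt\le C\|u_0\|_{H^s}^2$.*

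*(b) $\|u(t)\|_{H^s}\to0$ as $t\to\infty$.*

*(c) If $u_0\in L^m$ with $1\le m<2$, with no smallness required in $L^m$, then*
$$\|u(t)\|_{H^s}\le C(1+t)^{-\frac d2(\frac1m-\frac12)}\|u_0\|_{L^m\cap H^s}.$$

*(d) If $u_0\in L^1$ and $\int(\rho(0)-R(0))\,dx\ne0$, then $\liminf_{t\to\infty}t^{d/4}\|\rho(t)-R(t)\|>0$.*

The $L^m$ and $H^s$ norms of $\alpha$ and of $\rho-R$ are equivalent, so the statements hold equally in the original variables.

The theorems improve [TT] in four ways.

1. They include $d=1,2$, with no symmetry assumption.
2. They use no spatial weights. For $d\ge3$, Sobolev smallness suffices. For $d\le2$, only the time mean of $f$ needs extra integrability.
3. The force can be large. The potential may have any size and need not converge at infinity, which also goes beyond [CTZ] when $f=0$. In addition, if $G\in C(\mathbb T;H^{s+2})$ has zero time mean and any amplitude, then $f=G(nt,x)$ has $[f]_{s+1}=O(1/n)$ and is covered for large $n$.
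4. Convergence holds in $H^s$, with matching upper and lower rates.

We do not address sharp rates for derivatives or in $L^\infty$.

**Remark 1 (the condition on $\bar f$ is sharp for $d\le2$).** Let $f=\nabla F$ with $F=\varepsilon\log\log(3+|x|^2)$. This force is small in $H^s$, and for $d=1$ it lies in every $L^m$ with $m>1$.

Suppose a periodic solution has density in a compact subset of $I$, $\nabla\bar A\in L^2$ and $(A-\bar A,V)\in C(\mathbb T;H^s)$. Testing the velocity equation with $RV$ gives
$$\iint R|V|^2=T\int\overline{RV}\cdot\nabla(F-\bar A)-\iint R_t(A-\bar A)=0 .$$
Indeed, $\overline{RV}\in L^2$ is divergence free, and $R$ is a function of $A$ for fixed $x$. Hence $V=0$ and $\nabla A=\nabla F$, which is impossible because $A$ is bounded.

**Remark 2 (no derivative is gained).** In [TT] the force is stated to lie in weighted $H^{s-1}$, although the high-frequency estimates there use its $H^s$ norm. In general the velocity is no smoother than the force.

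To see this, let $d\ge2$, let $\Phi$ be constant, and put $V=\beta(x)(-x_2,x_1,0,\dots,0)$. Take $\beta\in H^s\setminus H^{s+1}$ small, invariant under rotations in $(x_1,x_2)$, and compactly supported away from $\{x_1=x_2=0\}$. Then $(0,V)$ is the solution of Theorem 1 for the compactly supported force $f=V-\beta^2(x_1,x_2,0,\dots,0)\in H^s$, and $V\notin H^{s+1}$.

### Method

We construct a family of periodic solutions by varying the enthalpy at infinity. Its derivative $Z$ is a periodic solution of the linearized system. Writing the perturbation as $\lambda Z+(0,w)$ removes the terms for which Hardy's inequality was needed. This is a hyperbolic version of the relative entropy idea of Michel, Mischler and Perthame [MMP]. Large potentials are handled by a weight that reduces the top-order commutators to the vorticity.

We also use the splitting into time mean and oscillation (see [Ky]), the Matsumura–Nishida cross term [MN], and Schonbek's Fourier splitting [S]. The last is carried out in the spectral resolution of a diffusion operator, in the spirit of [RTY].

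## 2. Linear estimates

Throughout, $\delta$ is a sufficiently small parameter, and implicit constants do not depend on it. The $H^k_{ul}$ norm is the supremum of the $H^k$ norms on unit balls. For an integer $n>d/2$, composition with smooth functions is locally Lipschitz on $H^n_{ul}$. We use the standard estimates
$$
\|\varphi\psi\|_{H^k}\lesssim\|\varphi\|_{H^n_{ul}}\|\psi\|_{H^k}\quad(0\le k\le n),\qquad
\|[\nabla^k,\varphi]\psi\|\lesssim\|\varphi\|_{H^s_{ul}}\|\psi\|_{H^{k-1}}\quad(1\le k\le s).
$$

Call $(b,q)$ *admissible* if it is continuous in time with values in $H^{s-1}_{ul}$ and, uniformly in time,
$$\|b\|_{H^s}+\|q\|_{H^s_{ul}}+\|q_t\|_{H^{s-1}_{ul}}\lesssim\delta .$$
With $D_t=\partial_t+b\cdot\nabla$, define
$$
\mathcal L_{b,q}(a,v)=\big(D_ta+(\gamma_*+q)\operatorname{div}v+v\cdot\nabla\Phi,\ \ D_tv+\nabla a+v\big).
$$
Note that $\gamma_*\operatorname{div}v+v\cdot\nabla\Phi=\sigma_*^{-1}\operatorname{div}(\rho_*v)$.

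The operator $\mathcal L=\mathcal L_{b,q}$ is symmetrizable hyperbolic. By Kato [K], its Cauchy problem is well posed in $H^k$ for $1\le k\le s$, with evolution operator bounded by $Ce^{Ct}$. The quasilinear perturbation system of §4 is likewise locally well posed in $H^s$, and its solutions continue while their $H^s$ norm stays small. Top-order energy identities are justified by Friedrichs mollification.

**Lemma 1.** *Let $(b,q)$ be admissible and $1\le k\le s$. For $u=(a,v)$ put $N_k=\|v\|_{H^{k-1}}+\sum_{1\le j<k}\|\nabla^ja\|$. There is a time-dependent quadratic form $E_k(u)\simeq\|\nabla^ku\|^2+\|\nabla^{k-1}v\|^2$ such that every $u\in C_tH^k$ with $\mathcal Lu\in L^2_tH^k$ satisfies*
$$\frac{d}{dt}E_k(u)+c\|\nabla^ku\|^2\lesssim N_k^2+\|\mathcal Lu\|_{H^k}^2. \tag{2.1}$$

*Proof.* Put $\gamma=\gamma_*+q$, $\varphi=\nabla^{k-1}a$, $z_i=\nabla^{k-1}v_i$ and
$$\mathcal R=\delta\|\nabla^ku\|+N_k+\|\mathcal Lu\|_{H^k}.$$
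For a string $\mathbf i=(i_1,\dots,i_k)$, let $\mathbf i_l$ be the string with $i_l$ removed. Differentiating the equations gives, with errors measured in $L^2$,
$$
D_t\partial_{\mathbf i}a+\gamma\operatorname{div}\partial_{\mathbf i}v+\sum_l\partial_{i_l}\gamma_*\,\partial_{\mathbf i_l}\operatorname{div}v+\nabla\Phi\cdot\partial_{\mathbf i}v=O(\mathcal R),
$$
$$
D_t\partial_{\mathbf i}v+\nabla\partial_{\mathbf i}a+\partial_{\mathbf i}v=O(\mathcal R).
$$

The weight $W=\rho_*\gamma_*^k$ satisfies $\nabla W=W\gamma_*^{-1}\nabla\Phi+B$, where $B=kW\gamma_*^{-1}\nabla\gamma_*$. Test the equations with $W\gamma^{-1}\partial_{\mathbf i}a$ and $W\partial_{\mathbf i}v$, and sum over $\mathbf i$. Since $\gamma^{-1}=\gamma_*^{-1}+O(\delta)$, the terms containing $\nabla\Phi$ cancel up to the error, leaving
$$
\frac12\frac d{dt}\int W\Big(\frac{|\nabla^ka|^2}{\gamma}+|\nabla^kv|^2\Big)+\int W|\nabla^kv|^2+\int B_j(\partial_j\varphi\cdot\partial_iz_i-\partial_i\varphi\cdot\partial_iz_j)=O(\mathcal R\|\nabla^ku\|).
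$$
Two integrations by parts give
$$\int B_j\,\partial_j\varphi\cdot\partial_iz_i=\int B_j\,\partial_i\varphi\cdot\partial_jz_i+O(\|\nabla\varphi\|\|z\|).$$
Hence the integral containing $B$ is $O(\|\nabla^ka\|(\|\Omega\|+\mathcal R))$, where $\Omega_{ij}=\partial_jz_i-\partial_iz_j$.

The equations also give
$$D_t\Omega+\Omega=O(\mathcal R),\qquad z_t+\nabla\varphi=O(\mathcal R),\qquad \|\varphi_t\|\lesssim\|\nabla^kv\|+\mathcal R.$$
Therefore
$$
\frac d{dt}\|\Omega\|^2+\|\Omega\|^2\lesssim\mathcal R^2,\qquad 
\frac d{dt}\|z\|^2\lesssim\mathcal R(\|\nabla^ku\|+\mathcal R),
$$
$$
\frac d{dt}\int z_i\cdot\partial_i\varphi+\frac12\|\nabla^ka\|^2\lesssim\|\nabla^kv\|^2+\mathcal R^2 .
$$
Set
$$E_k=\int W\big(\gamma^{-1}|\nabla^ka|^2+|\nabla^kv|^2\big)+\|z\|^2+\beta\int z_i\cdot\partial_i\varphi+K\|\Omega\|^2 .$$
Choose $\beta$ small and then $K$ large. Young's inequality gives $E_k'+c\|\nabla^ku\|^2\lesssim\mathcal R^2$, which is (2.1) for small $\delta$. ∎

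Let $J=(1-\Delta)^{-1}$. For periodic functions define the auxiliary damping $\mathcal J(e,v)=(\sigma_*^{-1}J\bar e,0)$.

**Lemma 2.** *Let $(b,q)$ be admissible and $T$-periodic, and let $1\le k\le s$. Let $\ell\in\mathcal W$ with $\nabla\ell\in H^{k-1}$, and let $F\in L^2(\mathbb T;H^k)$. Then*
$$\mathcal L(\ell+e,v)+\mathcal J(e,v)=F$$
*has a unique solution $(e,v)\in C(\mathbb T;H^k)$, and*
$$\|(e,v)\|_{L^\infty H^k}\lesssim\|\nabla\ell\|_{H^{k-1}}+\|F\|_{L^2H^k}.$$

*Proof.* We have $\|\ell-J\ell\|_{H^k}+\|\nabla J\ell\|_{H^k}\lesssim\|\nabla\ell\|_{H^{k-1}}$. Taking $e+\ell-J\ell$ as the unknown therefore reduces the problem to $\ell=0$.

Write $\|\cdot\|_{(j)}$ for the norm of $L^2(\mathbb T;H^j)$. We first show that, uniformly in $\mu\ge0$, periodic solutions $u=(e,v)$ of $(\mathcal L+\mathcal J+\mu)u=F$ satisfy
$$\|u\|_{(k)}\lesssim\|F\|_{(k)}. \tag{2.2}$$
Applying Lemma 1 to $\exp(\mu t)u$ adds the nonnegative term $2\mu E_k$ to the left of (2.1). Integrating over a period and interpolating, we get
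$$\|u\|_{(k)}\lesssim\|u\|_{(-1)}+\|F\|_{(k)} .$$
Testing the equation with $(\sigma_*e,\rho_*v)$ gives
$$\|v\|_{(0)}^2+\|\bar e\|_{H^{-1}}^2\lesssim\delta\|u\|_{(1)}^2+\|F\|_{(0)}\|u\|_{(0)} .$$
Fourier series in time and the first equation give
$$\|e-\bar e\|_{(-1)}\lesssim\|(\partial_t+\mu)(e-\bar e)\|_{(-1)}\lesssim\|v\|_{(0)}+\delta\|u\|_{(1)}+\|F\|_{(0)} .$$
These three inequalities imply (2.2).

For a large fixed $\mu_0$, the period map of $\mathcal L+\mu_0$ is a contraction on $H^k$. So $\mathcal L+\mu_0$ has a bounded periodic inverse $L^2H^k\to C_tH^k$, whose norm on $L^2H^k$ is $O(1/\mu_0)$. Since $\mathcal J$ is bounded, $\mathcal L+\mathcal J+\mu_0$ is invertible too.

By (2.2), finitely many Neumann series lower $\mu$ from $\mu_0$ to $0$. The $L^\infty H^k$ bound follows from $u=(\mathcal L+\mu_0)^{-1}(F+\mu_0u-\mathcal Ju)$. ∎

**Lemma 3.** *For $F\in L^2$, the equation $\operatorname{div}(\rho_*\nabla\ell)=\operatorname{div}F$ has a solution with $\nabla\ell\in L^2$, unique up to a constant. It satisfies $\|\nabla\ell\|_{H^j}\lesssim\|F\|_{H^j}$ for $0\le j\le s$. If $p_0$ is close enough to $2$, then $\|\nabla\ell\|_p\lesssim\|F\|_p$, and for $d=2$ also $\|\nabla\ell\|_{p'}\lesssim\|F\|_{p'}$.*

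*Proof.* We use Meyers' argument [Me]. Let $Q=\nabla\Delta^{-1}\operatorname{div}$ and $K=\sup\rho_*$. The equation is equivalent to
$$\nabla\ell=Q\big((1-\rho_*/K)\nabla\ell\big)+QF/K .$$
The Neumann series converges in $L^2$, where $\|Q\|=1$. For $d=1$, $Q$ is the identity, so the series also converges in $L^1$. For $d=2$, the Riesz–Thorin theorem gives convergence in $L^p$ and $L^{p'}$ when $p$ is near $2$. The $H^j$ bounds follow by difference quotients. ∎

## 3. Existence

**Proposition 4.** *There is $C_0$ such that the following holds for all small $\delta$. If $[f]_s\le\delta/(2C_0)$ and $|\theta|\le\delta$, there is exactly one $U_\theta$ with $\|U_\theta\|_{X^s}\le\delta$ such that $(\theta,0)+U_\theta$ is a periodic solution of (1.2). Moreover,*
$$\|U_\theta-U_0\|_{X^{s-1}}\lesssim\delta|\theta|. \tag{3.1}$$

*Proof.* Consider triples $y=(\ell,e,v)$ with $\ell\in\mathcal W$ and $(e,v)\in C(\mathbb T;H^{s-1})$. Put
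$$|y|_k=\|\nabla\ell\|_{L^p\cap H^{k-1}}+\|(e,v)\|_{L^\infty H^k}+\|e_t\|_{L^\infty H^{k-1}} .$$
By weak compactness, the ball $\{|y|_s\le\delta\}$ is complete for $|\cdot|_{s-1}$.

For $y$ in this ball, set $a=\theta+\ell+e$, $\rho=r(\Phi+a)$ and $q=\gamma(a)-\gamma_*$. Then $\|a\|_{H^s_{ul}}\lesssim\delta$, and $(v,q)$ is admissible. Put
$$
\mathcal F=\bar\rho\,\big(\bar f-\overline{v\cdot\nabla v}\big)-(\bar\rho-\rho_*)\nabla\ell+\overline{(\rho-\bar\rho)v}.
$$
Use Lemmas 3 and 2 to define $y^+=(\ell^+,e^+,v^+)$ by
$$
\operatorname{div}(\rho_*\nabla\ell^+)=\operatorname{div}\mathcal F,\qquad 
\mathcal L_{v,q}(\ell^++e^+,v^+)+\mathcal J(e^+,v^+)=(0,f). \tag{3.2}
$$

*The ball is invariant.* We have $\|\bar\rho-\rho_*\|_{H^s_{ul}}\lesssim\delta$ and
$$\|\rho-\bar\rho\|_{L^\infty H^{s-1}}\le T\|\rho_t\|_{L^\infty H^{s-1}}\lesssim\delta .$$
Thus $v\cdot\nabla v$ and $(\rho-\bar\rho)v$ are $O(\delta^2)$ in $L^1\cap H^{s-1}$. It follows that $\|\mathcal F\|_{L^p\cap H^{s-1}}\lesssim[f]_s+\delta^2$.

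For any decomposition $f=f_1+\partial_tf_2$,
$$\|(0,f)-\mathcal L_{v,q}(0,f_2)\|_{L^2H^s}\lesssim\|f_1\|_{L^2H^s}+\|f_2\|_{L^\infty H^{s+1}} .$$
Apply Lemma 2 to $(e^+,v^+-f_2)$, and read $e_t^+$ from its equation. This gives $|y^+|_s\le C_0([f]_s+\delta^2)\le\delta$.

*The map is a contraction.* Take two inputs $(y_i,\theta_i)$ and put $\Delta_0=|y_1-y_2|_{s-1}+|\theta_1-\theta_2|$. Since $s-1>d/2$, uniformly in time,
$$\|(\rho_1-\rho_2,\,q_1-q_2)\|_{H^{s-1}_{ul}}+\|\partial_t(\rho_1-\rho_2)\|_{H^{s-2}}\lesssim\Delta_0 .$$
The same product estimates as above give $\|\mathcal F_1-\mathcal F_2\|_{L^p\cap H^{s-2}}\lesssim\delta\Delta_0$.

The difference $y_1^+-y_2^+$ solves the problem of Lemma 2 with coefficients $(v_1,q_1)$ and source
$$-\Big((v_1-v_2)\cdot\nabla(\ell_2^++e_2^+)+(q_1-q_2)\operatorname{div}v_2^+,\ \ (v_1-v_2)\cdot\nabla v_2^+\Big).$$
This source is $O(\delta\Delta_0)$ in $L^\infty H^{s-1}$. Hence $|y_1^+-y_2^+|_{s-1}\lesssim\delta\Delta_0$. There is therefore a unique fixed point $y_\theta$, and $|y_\theta-y_0|_{s-1}\lesssim\delta|\theta|$.

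*The auxiliary damping vanishes.* At a fixed point, the mean of the velocity equation gives
$$\overline{\rho v}=\mathcal F-\rho_*\nabla\ell-\bar\rho\nabla\bar e. \tag{3.3}$$
Multiplied by $\sigma=r'(\Phi+a)$, the scalar evolution equation in (3.2) reads
$$\rho_t+\operatorname{div}(\rho v)+(\sigma/\sigma_*)J\bar e=0.$$
By (3.3), its mean is $-\operatorname{div}(\bar\rho\nabla\bar e)+(\bar\sigma/\sigma_*)J\bar e=0$. Testing with $\bar e$ yields
$$\|\bar e\|^2\lesssim\|\nabla\bar e\|^2+\|\bar e\|_{H^{-1}}^2\lesssim\delta\|\bar e\|^2 .$$
So $\bar e=0$, and $U_\theta=(\ell+e,v)$ has the required properties.

Conversely, if $(\theta+A,V)$ solves (1.2) and $\|(A,V)\|_{X^s}\le\delta$, then (3.3) shows that $(\bar A,A-\bar A,V)$ is a fixed point. This proves uniqueness. ∎

**Proof of Theorem 1.** Take $\theta=0$. Use $\delta=\delta_0$ for uniqueness and $\delta=2C_0[f]_s$ for the bound. Continuity in $H^s$ comes from Lemma 2.

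If $d=1$, then $\overline{RV}$ is constant and lies in $L^2$, so it vanishes. Hence $\bar V=-\overline{(R-\bar R)V}/\bar R$ is $O([f]_s^2)$ in $L^1$. Integrating $\bar A_x=\bar f-\bar V-\frac12(\overline{V^2})_x$ gives (1.3). ∎

## 4. Stability

Apply Proposition 4 with $s+1$ in place of $s$. Then $U=U_0$ satisfies $\|U\|_{X^{s+1}}\le\delta$.

### 4.1. The neutral mode

Write $(a,v)=U+u$ with $u=(\alpha,\eta)$. From now on
$$\gamma=\gamma(a),\qquad \mathcal L=\mathcal L_{v,\gamma-\gamma_*},\qquad D_t=\partial_t+v\cdot\nabla.$$
The perturbation equation is
$$(\mathcal L+\mathcal B)u=0, \tag{4.1}$$
where
$$\mathcal B(\alpha',\eta')=\big(\eta'\cdot\nabla A+\Gamma\alpha'\operatorname{div}V,\ \eta'\cdot\nabla V\big),\qquad \Gamma=\int_0^1\partial_a\gamma(A+\tau\alpha)\,d\tau .$$

By (3.1), $(U_\theta-U)/\theta$ has a weak-$*$ limit $(z,Y)$ along some sequence $\theta\to0$, with $\|(z,Y)\|_{X^s}\lesssim\delta$. Put
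$$\zeta=1+z,\qquad Z=(\zeta,Y),\qquad S=r'(\Phi+A)\zeta,\qquad M=SV+RY .$$
The functions $(\theta,0)+U_\theta-U$ solve (4.1) and tend to zero uniformly. Divide by $\theta$ and pass to the limit. This shows that $Z$ solves (4.1) with the coefficients evaluated at $u=0$. In particular, $Z_t\in L^\infty H^{s-1}$. The same limit in the continuity equation gives
$$S_t+\operatorname{div}M=0. \tag{4.2}$$

We now work on a time interval on which $\|u\|_{H^s}\le\delta$. There the coefficients of $\mathcal L$ are admissible. Subtracting the linearized equation for $Z$, we find
$$
(\mathcal L+\mathcal B)Z=\big(\eta\cdot\nabla\zeta+\Gamma\alpha\operatorname{div}Y+(\Gamma-\partial_a\gamma(A))\zeta\operatorname{div}V,\ \ \eta\cdot\nabla Y\big)=:\mathcal Cu. \tag{4.3}
$$
Since $\Gamma-\partial_a\gamma(A)$ is $\alpha$ times a smooth function, $\mathcal B$ and $\mathcal C$ are matrices with
$$\|\mathcal B\|_{H^s}+\|\mathcal C\|_{H^{s-1}}\lesssim\delta.$$

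### 4.2. Modulated variables

Define $\lambda$, $w$ and the dissipation $\mathcal D$ by
$$u=\lambda Z+(0,w),\qquad \mathcal D=\|\nabla\lambda\|+\|w\|_{H^1}.$$
Thus $\lambda=\alpha/\zeta$, and $\|(\lambda,w)\|_{H^k}\simeq\|u\|_{H^k}$ for $0\le k\le s$.

Let $\lambda_1$ be the Fourier truncation of $\lambda$ to $|\xi|\le1$. For every $d\ge1$ and $\varrho>0$, splitting the Fourier integral at $|\xi|=\varrho$ gives $\|\lambda_1\|_{W^{1,\infty}}\lesssim\varrho^{1/2}\|\lambda\|+\varrho^{-1/2}\|\nabla\lambda\|$. Consequently,
$$\|\lambda_1\|_{W^{1,\infty}}^2\lesssim\delta\mathcal D,\qquad \|\lambda-\lambda_1\|_{H^1}+\|u-\lambda_1Z\|_{H^1}\lesssim\mathcal D. \tag{4.4}$$
Since $|u|^2\lesssim\lambda_1^2+\delta|u-\lambda_1Z|$, we obtain, for any function $\Xi$,
$$\big\|\Xi|u|^2\big\|\lesssim\delta\mathcal D\,\|\Xi\|_{L^2\cap L^\infty}. \tag{4.5}$$

For a scalar function $\mu$,
$$[\mathcal L,\mu](a',v')=(a'D_t\mu+\gamma v'\cdot\nabla\mu,\ \ v'D_t\mu+a'\nabla\mu).$$
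So (4.1) and (4.3) become
$$\zeta D_t\lambda+\gamma Y\cdot\nabla\lambda+\gamma\operatorname{div}w+w\cdot\nabla(\Phi+A)+\lambda(\mathcal Cu)_1=0,$$
$$w_t+w+\nabla\lambda=\mathcal N:=-YD_t\lambda-z\nabla\lambda-v\cdot\nabla w-w\cdot\nabla V-\lambda\eta\cdot\nabla Y. \tag{4.6}$$
By (4.5),
$$\|\lambda_t\|\lesssim\mathcal D,\qquad\|\mathcal N\|\lesssim\delta\mathcal D. \tag{4.7}$$

### 4.3. The $L^2$ estimate

Let $\psi=\rho-R=S\lambda+n$, where
$$n=r(\Phi+A+\lambda\zeta)-r(\Phi+A)-r'(\Phi+A)\zeta\lambda$$
is $\lambda^2$ times a smooth function of $(\Phi,A,\zeta,\lambda)$. Conservation of mass reads
$$\psi_t+\operatorname{div}(\lambda M+\rho w+j)=0,\qquad j=nV+\lambda\psi Y. \tag{4.8}$$
Let $n_0(x,\lambda)$ be $n$ with $(A,\zeta)$ replaced by $(\bar A,\bar\zeta)$, and put $n_1=n-n_0$. Then
$$|n_1|\lesssim\lambda^2(|A-\bar A|+|z-\bar z|),\qquad |j|\lesssim\lambda^2(|V|+|Y|).$$
Hence $\|n_1\|+\|j\|\lesssim\delta\mathcal D$ by (4.5).

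We test (4.8) with $\lambda$. By (4.2),
$$\int\lambda\big((S\lambda)_t+\operatorname{div}(\lambda M)\big)=\frac12\frac d{dt}\int S\lambda^2 .$$
Also $\lambda\,\partial_t[n_0(x,\lambda)]=\partial_t[G(x,\lambda)]$, where $G=\int_0^\lambda\mu\,\partial_\mu n_0(x,\mu)\,d\mu=O(|\lambda|^3)$. Therefore
$$
\frac d{dt}\int\Big(\frac12S\lambda^2+G+\lambda n_1\Big)=\int\big(\lambda_tn_1+(\rho w+j)\cdot\nabla\lambda\big)=\int\rho_*w\cdot\nabla\lambda+O(\delta\mathcal D^2).
$$
Add (4.6) tested with $\rho_*w$. The functional
$$E_0=\int\Big(\frac12S\lambda^2+G+\lambda n_1+\frac12\rho_*|w|^2\Big)\simeq\|u\|^2$$
then satisfies
$$E_0'+c\|w\|^2\lesssim\delta\mathcal D^2. \tag{4.9}$$

### 4.4. Higher derivatives

Put
$$u^\sharp=u-\lambda_1(z,Y)=(\lambda,w)+(\lambda-\lambda_1)(z,Y).$$
By (4.4), $\|u^\sharp-(\lambda,w)\|_{H^1}\lesssim\delta\mathcal D$, so $E_1(u^\sharp)\simeq\mathcal D^2$. Since $\mathcal L(1,0)=0$, equations (4.1) and (4.3) give
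$$
\mathcal Lu^\sharp=-(\mathcal B+\lambda_1\mathcal C)(u-\lambda_1Z)-\lambda_1^2\,\mathcal CZ-[\mathcal L,\lambda_1](z,Y).
$$
The frequency truncation and (4.7) give $\|(\partial_t\lambda_1,\nabla\lambda_1)\|_{H^1}\lesssim\mathcal D$. Together with (4.4), this shows that $\|\mathcal Lu^\sharp\|_{H^1}\lesssim\delta\mathcal D$. Lemma 1 with $k=1$ now yields
$$\frac d{dt}E_1(u^\sharp)+c\mathcal D^2\lesssim\|w\|^2 .$$
Let $\mathcal E=KE_0+E_1(u^\sharp)$. Choosing $K$ large and then $\delta$ small, we obtain from (4.9)
$$\mathcal E\simeq\|u\|_{H^1}^2,\qquad \mathcal E'+c\mathcal D^2\le0. \tag{4.10}$$

Next apply Lemma 1 with $k=s$ to (4.1). Since $\|\mathcal Bu\|_{H^s}\lesssim\delta\|u\|_{H^s}$, interpolation gives $E_s(u)'+cE_s(u)\lesssim\|u\|^2$. As $\mathcal E$ is nonincreasing,
$$\|u(t)\|_{H^s}\lesssim e^{-ct}\|u_0\|_{H^s}+\|u(t/2)\|_{H^1}\lesssim\|u_0\|_{H^s}. \tag{4.11}$$
If $\varepsilon_1\ll\delta$, this improves the assumed bound $\|u\|_{H^s}\le\delta$. So the solution is global, and the first part of (a) holds.

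If $d\ge3$, Sobolev's inequality gives
$$\|\nabla\alpha\|+\|\eta\|\lesssim\mathcal D,\qquad \|\mathcal Bu\|_{H^s}\lesssim\delta(\|\nabla\alpha\|_{H^{s-1}}+\|\eta\|_{H^s}).$$
Lemma 1 and interpolation then give $E_s(u)'+c(\|\nabla\alpha\|_{H^{s-1}}^2+\|\eta\|_{H^s}^2)\lesssim\mathcal D^2$. Integrating and using (4.10) completes the proof of (a). ∎

## 5. Decay

### 5.1. Low-frequency test functions

The operator $\Lambda=-\sigma_*^{-1}\operatorname{div}(\rho_*\nabla\,\cdot)$ is self-adjoint, nonnegative and injective on $L^2(\sigma_*dx)$. Denote the norm of this space by $\|\cdot\|_*$. We use two classical facts.

* The semigroup $e^{-t\Lambda}$ conserves $\int\sigma_*\varphi\,dx$, and its kernel is bounded by $Ct^{-d/2}e^{-c|x-y|^2/t}$. This is the Nash–Aronson estimate; see [SC] for operators with a weight.
* There is $\epsilon\in(0,1)$ such that bounded solutions of $\operatorname{div}(\rho_*\nabla\varphi)=F$ satisfy, for all $x$ and $L\ge2$,
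$$\operatorname*{osc}_{B_1(x)}\varphi\lesssim L^{-\epsilon}\big(\|\varphi\|_\infty+L^2\|F\|_\infty\big),\qquad |\nabla\varphi(x)|\lesssim\operatorname*{osc}_{B_1(x)}\varphi+\|F\|_\infty .$$
These are the rescaled De Giorgi–Nash estimate and the interior gradient estimate [GT, Theorems 8.24 and 8.32].

For $0<\kappa\le1/4$, let $\Pi_\kappa=\mathbf 1_{[0,\kappa^2]}(\Lambda)$ and $\mathcal T_\kappa=\{\varphi:\Pi_\kappa\varphi=\varphi,\ \|\varphi\|_*\le1\}$.

**Lemma 5.** *For $\varphi\in\mathcal T_\kappa$ and $2\le m\le\infty$,*
$$\|\varphi\|_m+\|\nabla\varphi\|_m\lesssim\kappa^{\frac d2-\frac dm},\qquad\|\nabla\varphi\|\lesssim\kappa,\qquad\|\nabla\varphi\|_\infty\lesssim\kappa^{\frac d2+\epsilon}. \tag{5.1}$$
*If $d=2$ and $\nu=2/p^*=1-2/p'\in(0,1)$, then*
$$\|\nabla\varphi\|_{p'}\lesssim\kappa^{1+\nu}. \tag{5.2}$$
*If $d\ge3$ and $\Theta\in\mathcal W$, then*
$$\|\Theta\nabla\varphi\|\lesssim\kappa^{d/2}\|\nabla\Theta\|,\qquad \sup_{\varphi\in\mathcal T_\kappa}\|\Theta\nabla\varphi\|=o(\kappa^{d/2})\quad(\kappa\to0). \tag{5.3}$$

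*Proof.* Write $\varphi=e^{-\Lambda/\kappa^2}\tilde\varphi$ with $\|\tilde\varphi\|\lesssim1$. The kernel bound gives the estimate for $\|\varphi\|_m$. The same estimate applies to $\kappa^{-2}\Lambda\varphi\in\mathcal T_\kappa$. The spectral theorem gives $\|\nabla\varphi\|\lesssim\kappa$, and the elliptic estimates with $L=1/\kappa$ give the bound on $\|\nabla\varphi\|_\infty$. Interpolation completes (5.1).

For $d=2$, the field $F=Q(\rho_*\nabla\varphi)$ satisfies $\|F\|\lesssim\kappa$ and $\|\nabla F\|=\|\sigma_*\Lambda\varphi\|\lesssim\kappa^2$. Lemma 3 and the Gagliardo–Nirenberg inequality give
$$\|\nabla\varphi\|_{p'}\lesssim\|F\|_{p'}\lesssim\|F\|^{1-\nu}\|\nabla F\|^\nu,$$
which proves (5.2).

For $d\ge3$ and $\Theta\in C_c^\infty$, testing $\Lambda\varphi$ with $\sigma_*\Theta^2\varphi$ gives
$$\|\Theta\nabla\varphi\|^2\lesssim\|\varphi\|_\infty^2\|\nabla\Theta\|^2+\|\Theta\|_{\frac{2d}{d-2}}^2\|\varphi\|_d\|\Lambda\varphi\|_d\lesssim\kappa^d\|\nabla\Theta\|^2 .$$
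For such $\Theta$, the second claim in (5.3) follows from (5.1). Both claims extend to $\mathcal W$ by density. ∎

### 5.2. A duality estimate

Let $\vartheta(\xi)=\frac12(1-\sqrt{1-4\xi})$. Then $\vartheta(1-\vartheta)=\xi$ and $0\le\vartheta\le2\xi$ on $[0,\frac14]$. Fix $t>0$, $\kappa$ and $\varphi^0\in\mathcal T_\kappa$. For $0\le\tau\le t$, put
$$\varphi(\tau)=e^{-(t-\tau)\vartheta(\Lambda)}\varphi^0,\qquad\chi=(1-\vartheta(\Lambda))^{-1}\varphi .$$
Then $\varphi_\tau=\Lambda\chi$ and $\chi_\tau=\chi-\varphi$. The functions $\varphi$, $\chi/2$ and $\varphi_\tau/(2\kappa^2)$ all belong to $\mathcal T_\kappa$.

Let $N(\tau)=\int_0^\tau(M-\bar M)\,d\tau'$. This function is periodic and is $O(\delta)$ in $H^s$. Define
$$\mathcal I(\tau)=\int\big(\psi\varphi+\rho_*w\cdot\nabla\chi-\lambda N\cdot\nabla\varphi\big)\,dx .$$
By (4.6) and (4.8),
$$
\mathcal I'=\int\Big[(\psi-\sigma_*\lambda)\varphi_\tau-\lambda N\cdot\nabla\varphi_\tau+\big(\lambda\bar M+(\rho-\rho_*)w+j-\lambda_\tau N\big)\cdot\nabla\varphi+\rho_*\mathcal N\cdot\nabla\chi\Big].
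$$

Put
$$\Xi=|V|+|\nabla V|+|Y|+|\nabla Y|,\qquad \Theta=\Xi+|A|+|z|+|u|+|N|.$$
Uniformly in time,
$$\|\Xi\|_{L^2\cap L^\infty}+\|\bar M\|+\|\Theta\|_{L^{p^*}\cap L^\infty}+\|\nabla\Theta\|\lesssim\delta .$$
We have $|\psi-\sigma_*\lambda|\lesssim\Theta|\lambda|$ and $|\rho-\rho_*|\lesssim\Theta$. Hence $|\mathcal I'|\lesssim I_1+I_2+I_3+I_4$, where
$$
\begin{aligned}
I_1&=\int\Theta|\lambda|\,(|\varphi_\tau|+|\nabla\varphi_\tau|),&
I_2&=\int\Theta\,|(\lambda_\tau,\nabla\lambda,w,\nabla w)|\,(|\nabla\varphi|+|\nabla\chi|),\\
I_3&=\int\Xi|\lambda||u|\,(|\nabla\varphi|+|\nabla\chi|),&
I_4&=\Big|\int\lambda\bar M\cdot\nabla\varphi\Big| .
\end{aligned}
$$
By (4.2), $\operatorname{div}\bar M=0$. We estimate the four terms using (4.7) and Lemma 5.

*Case $d=1$.* Here $\bar M$ is constant and lies in $L^2$, so $I_4=0$. Using (4.5) for $I_3$,
$$I_1\lesssim\delta\kappa^2\|u\|,\qquad I_2+I_3\lesssim\delta\kappa\mathcal D .$$

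*Case $d=2$.* Use $1/p^*+1/2+1/p'=1$, together with $\|\lambda\|_{p^*}\lesssim\|\lambda\|^\nu\|\nabla\lambda\|^{1-\nu}$ and $\mathcal D\lesssim\|u\|_{H^1}$. This gives
$$I_1\lesssim\delta\kappa^2\|u\|,\qquad I_2+I_3+I_4\lesssim\delta\kappa^{1+\nu}\|u\|_{H^1}^\nu\mathcal D^{1-\nu}.$$

*Case $d\ge3$.* For $I_1$, use Hölder's inequality with exponents $\frac{2d}{d-2},2,d$. For $I_2$ and $I_3$, use (5.3), $|u|\le\Theta$ and $\|\Xi\lambda\|\lesssim\|\Xi\|_d\|\nabla\lambda\|$. Finally, $I_4=|\int\varphi\,\bar M\cdot\nabla\lambda|$. This gives
$$I_1\lesssim\delta\kappa^{\frac d2+1}\|u\|,\qquad I_2+I_3+I_4\lesssim\delta\kappa^{\frac d2}\mathcal D .$$

Let
$$\mathcal M(t)=\sup_{\tau\le t}(1+\tau)^{d/4}\|u(\tau)\|_{H^1}.$$
On the dyadic interval $\{\tau\le t:2^i\le1+\tau<2^{i+1}\}$, (4.10) and the Cauchy–Schwarz inequality give
$$\|u\|_{H^1}\le2^{-id/4}\mathcal M(t),\qquad\int\mathcal D\,d\tau\lesssim2^{i(\frac12-\frac d4)}\mathcal M(t). \tag{5.4}$$
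For $d=2$, Hölder's inequality then bounds the integral of $\|u\|_{H^1}^\nu\mathcal D^{1-\nu}$ over this interval by $C2^{i\nu/2}\mathcal M(t)$. Summing over $i$ in each case, we obtain
$$
\int_0^t|\mathcal I'|\,d\tau\lesssim\delta\mathcal M(t)\,\kappa^{d/2}\,\omega\big(\kappa\sqrt{1+t}\big),\qquad
\omega(y)=\begin{cases}y^{1/2}+y^{3/2},&d=1,\\ y^\nu+y,&d=2,\\ 1+y,&d\ge3.\end{cases} \tag{5.5}
$$
Since $N(0)=0$, we also have
$$
\Big|\int\psi(t)\varphi^0-\int\big(\psi(0)\varphi(0)+\rho_*w(0)\cdot\nabla\chi(0)\big)\Big|\lesssim\kappa\|u(t)\|+\int_0^t|\mathcal I'|\,d\tau. \tag{5.6}
$$

### 5.3. Proof of (b) and (c)

Put
$$\iota(\kappa)=\sup_{\varphi\in\mathcal T_\kappa}\Big(\Big|\int\psi(0)\varphi\Big|+\Big|\int\rho_*w(0)\cdot\nabla\varphi\Big|\Big).$$
Since $\Pi_\kappa\to0$ strongly and $\|\nabla\varphi\|\lesssim\kappa$, we have $\iota(\kappa)\to0$ as $\kappa\to0$. If $u_0\in L^m$, then (5.1) gives $\iota(\kappa)\lesssim\kappa^{d(1/m-1/2)}\|u_0\|_m$.

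The spectral theorem and $\|\psi-\sigma_*\lambda\|\lesssim\delta\|\lambda\|$ imply
$$\|\lambda\|\lesssim\kappa^{-1}\|\nabla\lambda\|+\sup_{\varphi^0\in\mathcal T_\kappa}\Big|\int\psi\varphi^0\Big| .$$
Insert (5.5) and (5.6). For $\kappa$ below a fixed $\kappa_0$, the term $\kappa\|u(t)\|$ can be absorbed. Then (4.10) gives
$$\mathcal E'+c_1\kappa^2\mathcal E\lesssim\kappa^2\Big(\iota(\kappa)+\delta\mathcal M(t)\kappa^{d/2}\omega\big(\kappa\sqrt{1+t}\big)\Big)^2,$$
with $c_1>0$ independent of $\delta$ and $\kappa$.

Choose $\kappa(t)^2=d/(c_1(t+t_0))$, with $t_0\ge1$ so large that $\kappa(0)\le\kappa_0$. The argument of $\omega$ is then bounded. With $b(t)=\sup_{\tau\le t}(1+\tau)^{d/4}\iota(\kappa(\tau))$, we get
$$\big((t+t_0)^d\mathcal E\big)'\lesssim(1+t)^{\frac d2-1}\big(b(t)+\delta\mathcal M(t)\big)^2 .$$
Since $b$ and $\mathcal M$ are nondecreasing, integration gives $\mathcal M(t)\lesssim\|u_0\|_{H^1}+b(t)+\delta\mathcal M(t)$. For small $\delta$, therefore,
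$$\mathcal M(t)\lesssim\|u_0\|_{H^1}+b(t).$$
In general $b(t)=o(t^{d/4})$. If $u_0\in L^m$, then $b(t)\lesssim(1+t)^{\frac d4-\frac d2(\frac1m-\frac12)}\|u_0\|_m$. Together with (4.11), these two bounds prove (b) and (c). ∎

### 5.4. Proof of (d)

In this subsection constants may depend on $u_0$. By (c), $\mathcal M$ is bounded. Let $F=\psi(0)/\sigma_*\in L^1\cap L^2$ and $m_0=\int\sigma_*F\ne0$.

By the Gaussian bound, for a large $K$ and all large $t$,
$$\int_{|x|>K\sqrt t}\sigma_*|e^{-t\Lambda}F|\le|m_0|/2.$$
Conservation of mass and the Cauchy–Schwarz inequality give $\|e^{-t\Lambda}F\|_*\ge ct^{-d/4}$. On the other hand,
$$\|(1-\Pi_\kappa)e^{-t\Lambda}F\|_*\le e^{-t\kappa^2/2}\|e^{-t\Lambda/2}F\|_*\le Ce^{-t\kappa^2/2}t^{-d/4}.$$
Taking $t$ to be a large fixed multiple of $\kappa^{-2}$, we find
$$\|\Pi_\kappa F\|_*\ge c_2\kappa^{d/2}\qquad\text{for all small }\kappa .$$

Now fix $y\in(0,1)$. In §5.2 take $\kappa=y(1+t)^{-1/2}$ and $\varphi^0=\Pi_\kappa F/\|\Pi_\kappa F\|_*$. Since $t\vartheta(\xi)\le2$ for $\xi\le\kappa^2$, we have for large $t$
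$$\int\psi(0)\varphi(0)\ge e^{-2}c_2\kappa^{d/2}.$$
By (5.1) and (c), the terms $\int\rho_*w(0)\cdot\nabla\chi(0)$ and $\kappa\|u(t)\|$ in (5.6) are $o(\kappa^{d/2})$ as $t\to\infty$. It remains to bound $\int_0^t|\mathcal I'|$.

If $d\le2$, (5.5) gives $\int_0^t|\mathcal I'|\le C\omega(y)\kappa^{d/2}$, and $\omega(y)\to0$ as $y\to0$.

If $d\ge3$, then $\int_0^tI_1\le Cy\kappa^{d/2}$. The function $\kappa^{-d/2}(I_2+I_3+I_4)$ is bounded by $C\mathcal D(\tau)$, which is integrable on $(0,\infty)$ by (5.4). For each fixed $\tau$ it tends to zero as $t\to\infty$. This follows from (5.3) for $I_2$ and $I_3$, and from (5.1) for $I_4\le\|\lambda\|\|\bar M\|\|\nabla\varphi\|_\infty$. By dominated convergence, $\int_0^t(I_2+I_3+I_4)=o(\kappa^{d/2})$.

In every dimension we may therefore fix $y$ so small that (5.6) gives
$$\int\psi(t)\varphi^0\ge\tfrac12e^{-2}c_2\kappa^{d/2}$$
for all large $t$. Since $\|\varphi^0\|_*=1$, it follows that $\|\psi(t)\|\ge ct^{-d/4}$. This completes the proof of Theorem 2. ∎

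## References

[CTZ] Y.-P. Choi, H. Tang, W. Zou, *Global dynamics of damped Euler systems with exterior potentials*, arXiv:2509.23538.

[D] N. Deguchi, *Stability analysis of time-periodic solutions to the Navier–Stokes–Fourier system in 3D whole space*, arXiv:2601.00034.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[K] T. Kato, *The Cauchy problem for quasi-linear symmetric hyperbolic systems*, Arch. Rational Mech. Anal. 58 (1975).

[KT] Y. Kagei, K. Tsuda, *Existence and stability of time periodic solution to the compressible Navier–Stokes equation for time periodic external force with symmetry*, J. Differential Equations 258 (2015).

[Ky] M. Kyed, *Maximal regularity of the time-periodic linearized Navier–Stokes system*, J. Math. Fluid Mech. 16 (2014).

[Me] N. Meyers, *An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations*, Ann. Scuola Norm. Sup. Pisa 17 (1963).

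[MMP] P. Michel, S. Mischler, B. Perthame, *General relative entropy inequality: an illustration on growth models*, J. Math. Pures Appl. 84 (2005).

[MN] A. Matsumura, T. Nishida, *The initial value problem for the equations of motion of viscous and heat-conductive gases*, J. Math. Kyoto Univ. 20 (1980).

[MUY] H. Ma, S. Ukai, T. Yang, *Time periodic solutions of compressible Navier–Stokes equations*, J. Differential Equations 248 (2010).

[RTY] P. Radu, G. Todorova, B. Yordanov, *Diffusion phenomenon in Hilbert spaces and applications*, J. Differential Equations 250 (2011).

[S] M. Schonbek, *$L^2$ decay for weak solutions of the Navier–Stokes equations*, Arch. Rational Mech. Anal. 88 (1985).

[SC] L. Saloff-Coste, *Uniformly elliptic operators on Riemannian manifolds*, J. Differential Geom. 36 (1992).

[T1] K. Tsuda, *On the existence and stability of time periodic solution to the compressible Navier–Stokes equation on the whole space*, Arch. Rational Mech. Anal. 219 (2016).

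[T2] K. Tsuda, *Time periodic problem for the compressible Navier–Stokes equation on $\mathbb R^2$ with antisymmetry*, J. Math. Soc. Japan 70 (2018).

[TT] H. Tang, K. Tsuda, *Time periodic problem of compressible Euler equations with damping on the whole space*, arXiv:2504.21591.
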